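\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\B{\mathscr B}
\def\D{\mathscr D}
\def\H{\mathcal H}
\def\K{\mathscr K}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\S{\mathscr S}
\def\V{\mathsf V}
\def\Y{\mathcal Y}
\def\res{\mathsf R}
\def\ltwo{\mathsf L^2}
\def\half{{\textstyle\frac12}}
\def\one{\mathbf 1}
\def\e{\mathrm e}
\def\d{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title{{\Large\textbf{A short proof of the anisotropic Lavine's formula\\
for symmetrised time delay}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tiedra de Aldecoa's theorem that symmetrised time delay in dilated,
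not necessarily spherical, regions exists and is given by an anisotropic Lavine's formula.
Everything is deduced from one time-decay estimate, which we derive from the limiting absorption
principle. The proof covers potentials decaying faster than $|x|^{-3}$, instead of $|x|^{-4}$,
and it shows that the anisotropic virial need not be regularised at zero momentum.
\end{abstract}

\section{Introduction and main results}\label{Intro}

Lavine's formula \cite{Lav74} expresses the time delay of a quantum particle in large balls as
the time integral of the virial of the potential. G\'erard and Tiedra de Aldecoa \cite{GT07}
showed that time delay, once symmetrised, also exists for non-spherical regions, and Tiedra de
Aldecoa \cite{Tie07} found the corresponding anisotropic version of Lavine's formula. Our purpose
is to prove this last result in a simple and self-contained way.

We start with the definitions. In $\H:=\ltwo(\R^d)$, $d\ge1$, let $H_0:=-\half\Delta$ and
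$H:=H_0+V$, with $V$ a short-range potential. The wave operators are
$W_\pm:=\textrm{s-}\lim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}$ and the scattering operator is
$S:=W_+^*W_-$. Given a bounded open neighbourhood $\Sigma$ of the origin, the free and the full
sojourn times of a state $\varphi$ in $\Sigma_r:=r\Sigma$ are
$$
T^0_r(\varphi):=\int_\R\d t\,\big\|\one_{\Sigma_r}\e^{-itH_0}\varphi\big\|^2,
\qquad
T_r(\varphi):=\int_\R\d t\,\big\|\one_{\Sigma_r}\e^{-itH}W_-\varphi\big\|^2,
$$
and the symmetrised time delay is
$$
\tau_r(\varphi):=T_r(\varphi)-\half\big[T^0_r(\varphi)+T^0_r(S\varphi)\big].
$$
To $\Sigma$ and an auxiliary function $f$ one associates an anisotropic generator of dilations
$D_\Sigma$. With $\phi:=f(H_0)^{-1/2}\varphi$, the main theorem of \cite{Tie07} states that
\begin{equation}\label{main}
\lim_{r\to\infty}\tau_r(\varphi)
=\int_\R\d t\,\big\langle\e^{-itH}W_-\phi,\V_{\Sigma,f}\,\e^{-itH}W_-\phi\big\rangle,
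\end{equation}
where $\V_{\Sigma,f}:=f(H)-f(H_0)-i[V,D_\Sigma]$.

The proof in \cite{Tie07} imports the existence of the limit from \cite{GT07}, and the fact that
$S$ preserves spatial decay from Jensen and Nakamura \cite{JN92}. It then develops a commutator
theory for $D_\Sigma$: selfadjointness, unitary group, mollified resolvent, and commutators with
$\e^{-itH}$, with functions of $H$ and with $W_\pm$. We use none of these results. Instead we
prove that $V\e^{-itH}W_-\varphi$ decays in time (Lemma \ref{decay}). The limit of
$\tau_r(\varphi)$ then follows by expanding a square (Lemma \ref{sojourn}), and Formula
\eqref{main} by differentiating two expectation values (Theorem \ref{lavine}). The only results
of scattering theory that we quote are the theorem of Agmon, Kato and Kuroda and Kato's smoothing
estimate for $H_0$. The hypotheses on $V$, $f$ and $\varphi$ also become weaker (see Remark
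\ref{comparison}).

The paper is organised as follows. Section \ref{dilations} introduces $D_\Sigma$. Section
\ref{potential_scattering} contains the decay estimate and the existence of symmetrised time
delay, and Section \ref{section_lavine} the proof of \eqref{main}. Two standard estimates on
$H_0$ are proved in the appendix.

Several ideas are borrowed. The functions $R_\Sigma$, $G_\Sigma$ and the use of the Alsholm-Kato
formula \cite{AK73} for the regions $\Sigma_r$ come from \cite{GT07} (see \cite{AC87} for balls
and \cite{Tie08} for smooth cutoffs). Lemma \ref{sojourn} is a shorter substitute for Lemma 4.3
and Proposition 4.5 of \cite{GT07} taken together. Obtaining time decay by differentiating the
resolvent equation is a classical method \cite{JK79}, and mapping properties of $S$ like Lemma
\ref{asymptotes}.(b) go back to \cite{ACS87,JN92}. Following a generator of dilations along the
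evolution is the usual route to Lavine's formula \cite{Lav74,Jen84,Tie07}. Finally, for spherical
regions, results on more slowly decaying potentials can be found in \cite{ACS87,MSA92,Nak87}.

\section{Anisotropic dilations}\label{dilations}

We first fix the notation. $Q$ and $P$ are the position and momentum operators, $\S$ is the
Schwartz space, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The weighted Sobolev space $\H^s_t$ has
the norm $\|\langle P\rangle^s\langle Q\rangle^t\cdot\|$; exchanging the two factors gives an
equivalent norm \cite[Sec. 4.1]{ABG}. We put $\H^s:=\H^s_0$ and $\H_t:=\H^0_t$. The scalar product
$\langle\cdot,\cdot\rangle$ is antilinear in its first argument, and the same symbol denotes the
pairing of $\H^s_t$ with $\H^{-s}_{-t}$. We write $\K_t$ for the set of $\xi\in\H_t$ whose
Fourier transform $\widehat\xi$ has compact support in $\R^d\setminus\{0\}$. We often use the rule
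$[Q_k,a(P)]=i(\partial_ka)(P)$, and in particular
\begin{equation}\label{galilei}
Q_k\,\e^{itH_0}=\e^{itH_0}(Q_k-tP_k).
\end{equation}

For a bounded open set $\Sigma\subset\R^d$ containing $0$, and for $p\ne0$, define
$$
\ell_\Sigma(p):=\int_0^\infty\d\mu\,\one_\Sigma(\mu p),\qquad
R_\Sigma(p):=\int_0^\infty\frac{\d\mu}\mu\,\big[\one_\Sigma(\mu p)-\one_{(0,1)}(\mu)\big],
$$
and $G_\Sigma(p):=\half[R_\Sigma(p)+R_\Sigma(-p)]$.

\begin{Assumption}\label{Sigma}
The set $\Sigma$ is bounded, open and contains $0$, the function $\ell_\Sigma$ is even, and
$G_\Sigma\in C^2(\R^d\setminus\{0\})$. The function $f\in C^\infty(\R;\R)$ has a bounded
derivative, $f(0)=0$, and $f>0$ on $(0,\infty)$.
\end{Assumption}

A change of variables gives $G_\Sigma(tp)=G_\Sigma(p)-\ln t$ for $t>0$. So $\nabla G_\Sigma$ is
homogeneous of degree $-1$ and $p\cdot\nabla G_\Sigma(p)=-1$. Since $|f(u)|\le C|u|$, the vector
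field
$$
F_\Sigma(p):=-f(p^2/2)\,\nabla G_\Sigma(p),\qquad F_\Sigma(0):=0,
$$
satisfies $|F_\Sigma(p)|\le C|p|$ and has bounded derivatives off the origin. It is therefore
Lipschitz, and
$$
D_\Sigma:=\half\big[F_\Sigma(P)\cdot Q+Q\cdot F_\Sigma(P)\big]
=Q\cdot F_\Sigma(P)-{\textstyle\frac i2}(\dive F_\Sigma)(P).
$$
The last expression defines $D_\Sigma$ as an element of $\B(\H^1,\H_{-1})$. On the vectors of
$\H_1$ with Fourier transform supported in a given ball, $D_\Sigma$ is symmetric and bounded from
$\H_1$ to $\H$. On these vectors, \eqref{galilei} and the equality $p\cdot F_\Sigma(p)=f(p^2/2)$
give
\begin{equation}\label{group}
\e^{-itH_0}D_\Sigma\,\e^{itH_0}=D_\Sigma-tf(H_0).
\end{equation}

\begin{Lemma}\label{identity}
Let Assumption \ref{Sigma} hold, let $\xi\in\K_2$ and put $\zeta:=f(H_0)^{-1/2}\xi$. Then
$$
\re\big\langle G_\Sigma(P)\xi,iQ^2\xi\big\rangle=-\langle\zeta,D_\Sigma\zeta\rangle.
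$$
\end{Lemma}

\begin{proof}
We first move one factor $Q_k$ through $G_\Sigma(P)$, and then the other one through
$f(H_0)^{1/2}$. Each step produces one purely imaginary term, which drops out. Thus the l.h.s.
equals
$$
\sum_k\re\big\langle(\partial_kG_\Sigma)(P)\xi,Q_k\xi\big\rangle
=\sum_k\re\big\langle f(H_0)(\partial_kG_\Sigma)(P)\zeta,Q_k\zeta\big\rangle
=-\langle\zeta,D_\Sigma\zeta\rangle.\qedhere
$$
\end{proof}

\section{Symmetrised time delay}\label{potential_scattering}

In this section we prove the decay estimate and deduce from it that $\tau_r(\varphi)$ converges.
From now on the following condition is in force.

\begin{Assumption}\label{potential}
For some $\kappa>3$, multiplication by the real function $V$ is a compact operator from $\H^2$ to
$\H_\kappa$.
\end{Assumption}

We set $\delta:=\kappa/2-1>\half$, $\res(z):=(H-z)^{-1}$ and $\res_0(z):=(H_0-z)^{-1}$. As $V$
commutes with $\langle Q\rangle$, it belongs to $\B(\H^2_t,\H_{t+\kappa})$ for all $t\in\R$. We
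take the following classical facts for granted (see \cite[Thms. 4.1, 4.2 \& Sec. 7]{Agm75} and
\cite[Thms. XIII.30 \& XIII.33]{RSIV}).
\begin{enumerate}
\item[(F1)] $H$ is selfadjoint on $\H^2$, and the wave operators exist and are complete.
\item[(F2)] If $I\subset(0,\infty)\setminus\sigma_{\rm pp}(H)$ is compact, then $\res(z)$ and
$\res_0(z)$ are bounded in $\B(\H_\delta,\H^2_{-\delta})$ uniformly for $z\in I+i(0,1]$.
\item[(F3)] If $K\subset\R^d\setminus\{0\}$ is compact and $\supp\widehat\xi\subset K$, then
$\int_\R\d t\,\|\e^{-itH_0}\xi\|^2_{\H^2_{-\delta}}\le C_K\|\xi\|^2$.
\end{enumerate}
The free estimates have the following well-known higher order versions. The short inductions that
give them are in the appendix.

\begin{Lemma}\label{free}
Let $n\in\N:=\{0,1,\ldots\}$ and let $I$ be as in {\rm(F2)}.
\begin{enumerate}
\item[(a)] If $\xi\in\K_n$, then $t\mapsto t^n\e^{-itH_0}\xi$ belongs to
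$\ltwo(\R;\H^2_{-n-\delta})$.
\item[(b)] $\res_0(z)^{n+1}$ is bounded in $\B(\H_{n+\delta},\H^2_{-n-\delta})$ uniformly for
$z\in I+i(0,1]$.
\end{enumerate}
\end{Lemma}

The incoming states are taken in the sets
$$
\D_s:=\big\{\varphi\in\H_s\mid\eta(H_0)\varphi=\varphi\textrm{ for some }
\eta\in C^\infty_0\big((0,\infty)\setminus\sigma_{\rm pp}(H)\big)\big\}\subset\K_s.
$$
To $\varphi\in\D_2$ we associate the vectors $\varphi_-:=\varphi$, $\varphi_+:=S\varphi$ and the
functions
\begin{equation}\label{notation}
\psi(t):=\e^{-itH}W_-\varphi,\qquad g(t):=V\psi(t),\qquad v(t):=\e^{itH_0}\psi(t).
\end{equation}
By (F1), $\psi$ is bounded and continuous in $\H^2$, and in $\H$ one has
\begin{equation}\label{v}
v'(t)=-i\e^{itH_0}g(t),\qquad\lim_{t\to\pm\infty}v(t)=\varphi_\pm.
\end{equation}

\begin{Lemma}\label{decay}
If $\varphi\in\D_2$, then $t^jg\in\ltwo(\R;\H_{2-j+\delta})$ for $j=0,1,2$.
\end{Lemma}

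\begin{proof}
Put $\Y_j:=\H_{2-j+\delta}$, so that $\Y_0\subset\Y_1\subset\Y_2=\H_\delta$ and
$V\in\B(\H^2_{-j-\delta},\Y_j)$. By Lemma \ref{free}.(a), the function
$h(t):=V\e^{-itH_0}\varphi$ satisfies $t^jh\in\ltwo(\R;\Y_j)$. In particular $h$ is integrable
in $\H$. Its Fourier transform $\widetilde h(\lambda):=\int_\R\d t\,\e^{it\lambda}h(t)$ satisfies
$\widetilde h^{(j)}\in\ltwo(\R;\Y_j)$, and it vanishes outside $I:=\supp\eta$ because
$\varphi=\eta(H_0)\varphi$.

For $\varepsilon\in(0,1]$ let
$$
\psi_\varepsilon(t):=\e^{-itH_0}\varphi
-i\int_0^\infty\d s\,\e^{-\varepsilon s}\e^{-isH}h(t-s),\qquad
g_\varepsilon:=V\psi_\varepsilon.
$$
With $\varepsilon=0$ this is Cook's formula for $\psi(t)$. So $\psi_\varepsilon(t)\to\psi(t)$ in
$\H$, and $g_\varepsilon(t)\to g(t)$ in $\H^{-2}$, as $\varepsilon\searrow0$. The norm of $\Y_j$ is
lower semicontinuous on $\H^{-2}$. By the theorems of Fatou and Plancherel, it is thus enough to
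bound $\widetilde g_\varepsilon^{(j)}$ in $\ltwo(\R;\Y_j)$ uniformly in $\varepsilon$.

The second term of $\psi_\varepsilon$ has Fourier transform $-\res(z)\widetilde h(\lambda)$, where
$z:=\lambda+i\varepsilon$. Hence $\widetilde g_\varepsilon=[1-V\res(z)]\widetilde h$. This function
vanishes outside $I$, and it has two derivatives in $\ltwo(\R;\H)$ since $\varepsilon>0$. By the
resolvent equation, $1-V\res(z)$ is the inverse of $1+V\res_0(z)$. Differentiating $j$ times the
equality $[1+V\res_0(z)]\widetilde g_\varepsilon=\widetilde h$, we therefore get
$$
\widetilde g_\varepsilon^{(j)}=[1-V\res(z)]\bigg\{\widetilde h^{(j)}
-\sum_{n=1}^j\frac{j!}{(j-n)!}\,V\res_0(z)^{n+1}\,\widetilde g_\varepsilon^{(j-n)}\bigg\}.
$$
By (F2) and Lemma \ref{free}.(b), the maps
$$
V\res(z):\Y_j\subset\H_\delta\to\Y_0\subset\Y_j,\qquad
V\res_0(z)^{n+1}:\Y_{j-n}\subset\H_{n+\delta}\to\Y_n\subset\Y_j
$$
are bounded uniformly for $z\in I+i(0,1]$. The required bound follows successively for
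$j=0,1,2$.
\end{proof}

\begin{Lemma}\label{asymptotes}
Let $\varphi\in\D_2$. Then
\begin{enumerate}
\item[(a)] $\|g(t)\|_{\H_1}+|t|\,\|g(t)\|$ is integrable on $\R$, and
$\|v(t)-\varphi_\pm\|\le C\langle t\rangle^{-3/2}$ for $\pm t\ge0$.
\item[(b)] $S\varphi\in\D_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Lemma \ref{decay}, $\langle t\rangle g\in\ltwo(\R;\H_1)$ and
$\langle t\rangle^2g\in\ltwo(\R;\H)$. Both claims follow from this, \eqref{v} and the
Cauchy-Schwarz inequality.

(b) As $S$ commutes with $H_0$, we have $\eta(H_0)S\varphi=S\varphi$. So \eqref{v} gives
$$
S\varphi-\varphi=-i\int_\R\d t\,\e^{itH_0}\eta(H_0)g(t).
$$
Due to \eqref{galilei}, there are functions $a_{j\alpha}\in C^\infty_0(\R^d\setminus\{0\})$ such
that
$$
Q^2\e^{itH_0}\eta(H_0)=\sum_{j+|\alpha|\le2}\e^{itH_0}a_{j\alpha}(P)\,t^jQ^\alpha.
$$
Each function $t^jQ^\alpha g$ is in $\ltwo(\R;\H_\delta)$ by Lemma \ref{decay}. Hence (F3) implies,
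for all $\xi\in\S$,
$$
\big|\langle Q^2\xi,S\varphi-\varphi\rangle\big|
\le\sum_{j+|\alpha|\le2}\int_\R\d t\,
\big|\big\langle\e^{-itH_0}a_{j\alpha}(P)^*\xi,t^jQ^\alpha g(t)\big\rangle\big|\le C\|\xi\|.
$$
Thus $S\varphi-\varphi\in\H_2$.
\end{proof}

The next lemma treats the free and the full sojourn times at once. Its statement holds for either
choice of sign.

\begin{Lemma}\label{sojourn}
Let $\Sigma$ be bounded and open with $0\in\Sigma$, and let $\xi\in\K_2$. Let $w:\R\to\H$ be
continuous, with $\|w(t)\|=\|\xi\|$ for all $t$ and $t\|w(t)-\xi\|\to0$ as $t\to\pm\infty$. Then,
as $r\to\infty$,
$$
\int_{\R_\pm}\d t\,\big\|\one_{\Sigma_r}\e^{-itH_0}w(t)\big\|^2
=r\big\langle\xi,\ell_\Sigma(\pm P)\xi\big\rangle+c_\pm(\xi)+o(1),
$$
where $c_\pm(\xi):=\pm\re\big\langle R_\Sigma(\pm P)\xi,iQ^2\xi\big\rangle$.
\end{Lemma}

\begin{proof}
For $t,\mu>0$ put
$$
y(t):=\e^{\pm iQ^2/2t}w(\pm t)-\xi,\qquad\Pi_\mu:=\one_\Sigma(\pm\mu P),\qquad
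B_\mu:=\Pi_\mu-\one_{(0,1)}(\mu).
$$
Since $\xi\in\H_2$, we have $ty(t)\to\pm\frac i2Q^2\xi$ as $t\to\infty$, and so
$\|y(t)\|\le C\langle t\rangle^{-1}$. The explicit kernel of $\e^{-itH_0}$ gives the Alsholm-Kato
formula
$$
\e^{itH_0}\one_{\Sigma_r}\e^{-itH_0}=\e^{-iQ^2/2t}\,\one_\Sigma(tP/r)\,\e^{iQ^2/2t},\qquad t\ne0.
$$
The integrand at time $\pm t$ is therefore $\|\Pi_{t/r}(\xi+y(t))\|^2$. Now
$\|\xi+y\|=\|\xi\|$ and $\Pi_\mu-B_\mu$ is a scalar, so
$$
\|\Pi_\mu(\xi+y)\|^2=\|\Pi_\mu\xi\|^2+2\re\langle B_\mu\xi,y\rangle+\langle y,B_\mu y\rangle.
$$
Integrating, with $t=r\mu$ in the first two terms, we find that the sojourn time equals
$$
r\big\langle\xi,\ell_\Sigma(\pm P)\xi\big\rangle
+2\re\int_0^\infty\frac{\d\mu}\mu\,\big\langle B_\mu\xi,r\mu\,y(r\mu)\big\rangle
+\int_0^\infty\d t\,\big\langle y(t),B_{t/r}\,y(t)\big\rangle.
$$
We apply dominated convergence to both integrals. The last one tends to $0$, because
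$\|B_\mu\|\le1$ and $B_\mu\to0$ strongly as $\mu\searrow0$. In the other one, $B_\mu\xi$ vanishes
for $\mu$ outside a compact subset of $(0,\infty)$, while $r\mu\,y(r\mu)$ is bounded and tends to
$\pm\frac i2Q^2\xi$. Since $\int_0^\infty\frac{\d\mu}\mu B_\mu\xi=R_\Sigma(\pm P)\xi$, the middle
term tends to $c_\pm(\xi)$.
\end{proof}

\begin{Theorem}\label{time_delay}
Let Assumptions \ref{Sigma} and \ref{potential} hold, let $\varphi\in\D_2$, and put
$\phi:=f(H_0)^{-1/2}\varphi$. Then
$$
\lim_{r\to\infty}\tau_r(\varphi)
=\langle\phi,D_\Sigma\phi\rangle-\langle S\phi,D_\Sigma S\phi\rangle.
$$
\end{Theorem}

\begin{proof}
Lemma \ref{asymptotes} allows us to apply Lemma \ref{sojourn} on $\R_\pm$ with $w=v$ and
$\xi=\varphi_\pm$. We also apply it on both half-lines with the constant functions $w=\varphi_+$
and $w=\varphi_-$. Writing $L_\pm:=\langle\varphi_\pm,\ell_\Sigma(P)\varphi_\pm\rangle$ and using
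that $\ell_\Sigma$ is even, we obtain
\begin{align*}
T_r(\varphi)&=r(L_++L_-)+c_+(\varphi_+)+c_-(\varphi_-)+o(1),\\
T^0_r(\varphi_\pm)&=2rL_\pm+c_+(\varphi_\pm)+c_-(\varphi_\pm)+o(1).
\end{align*}
The terms linear in $r$ cancel in $\tau_r(\varphi)$, which thus converges to
$$
\half(c_+-c_-)(S\varphi)-\half(c_+-c_-)(\varphi).
$$
Since $\half(c_+-c_-)(\xi)=\re\langle G_\Sigma(P)\xi,iQ^2\xi\rangle$ and
$f(H_0)^{-1/2}S\varphi=S\phi$, Lemma \ref{identity} concludes the proof.
\end{proof}

\section{Anisotropic Lavine's formula}\label{section_lavine}

In this section we identify the limit of Theorem \ref{time_delay} with the r.h.s. of \eqref{main}.
Since $V\in\B(\H^2,\H_1)$ and $D_\Sigma\in\B(\H^2,\H_{-1})$, the commutator $i[V,D_\Sigma]$ is a
bounded form on $\H^2$, with
$$
\big\langle\xi,i[V,D_\Sigma]\xi\big\rangle=-2\im\langle V\xi,D_\Sigma\xi\rangle.
$$
Moreover $f(H)$ and $f(H_0)$ belong to $\B(\H^2,\H)$. So
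$\V_{\Sigma,f}:=f(H)-f(H_0)-i[V,D_\Sigma]$ is an element of $\B(\H^2,\H^{-2})$.

\begin{Theorem}\label{lavine}
Let Assumptions \ref{Sigma} and \ref{potential} hold, and let $\varphi\in\D_2$. Then
$$
\lim_{r\to\infty}\tau_r(\varphi)
=\int_\R\d t\,\big\langle\e^{-itH}W_-f(H_0)^{-1/2}\varphi,
\V_{\Sigma,f}\,\e^{-itH}W_-f(H_0)^{-1/2}\varphi\big\rangle,
$$
and the integral converges absolutely.
\end{Theorem}

\begin{proof}
The vector $\phi:=f(H_0)^{-1/2}\varphi$ belongs to $\D_2$. In this proof $\psi$, $g$, $v$ and
$\phi_\pm$ are the objects associated to $\phi$ as in \eqref{notation}.

(i) Let $m(t):=\langle\psi(t),[f(H)-f(H_0)]\psi(t)\rangle$. The intertwining relation gives, for
both signs,
$$
m(t)=\langle\phi_\pm,f(H_0)\phi_\pm\rangle-\langle v(t),f(H_0)v(t)\rangle.
$$
The function $f(H_0)v$ is bounded and continuous in $\H$, and for any symmetric operator $A$ one
has $\langle a,Aa\rangle-\langle b,Ab\rangle=\re\langle a-b,A(a+b)\rangle$. Thus Lemma
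\ref{asymptotes}.(a) and \eqref{v} imply that $|m(t)|\le C\langle t\rangle^{-3/2}$ and
$m'=2\im\langle g,f(H_0)\psi\rangle$. An integration by parts yields
\begin{equation}\label{parts}
\int_\R\d t\,2t\im\langle g,f(H_0)\psi\rangle=-\int_\R\d t\,m(t).
\end{equation}

(ii) Let $\theta_n:=\theta(P/n)$, with $\theta\in C^\infty_0(\R^d)$ equal to $1$ near $0$, and take
$n$ so large that $\theta_n\phi_\pm=\phi_\pm$. By \eqref{galilei} and \eqref{v}, the function
$\theta_nv'$ is continuous in $\H_1$, with norm at most $C_n(\|g\|_{\H_1}+|t|\,\|g\|)$. This bound
is integrable by Lemma \ref{asymptotes}.(a). So $\theta_nv$ is of class $C^1$ in $\H_1$, and it
tends to $\phi_\pm$ in $\H_1$ as $t\to\pm\infty$. Using \eqref{group} we get
\begin{align*}
\langle\phi_+,D_\Sigma\phi_+\rangle-\langle\phi_-,D_\Sigma\phi_-\rangle
&=\int_\R\d t\,2\re\langle\theta_nv',D_\Sigma\theta_nv\rangle\\
&=-\int_\R\d t\,2\im\big\langle\theta_ng,[D_\Sigma-tf(H_0)]\theta_n\psi\big\rangle.
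\end{align*}
The operators $\theta_n$ are uniformly bounded and tend strongly to $1$, both in $\H_1$ and in
$\H^2$. The last integrand is therefore dominated by $C(\|g\|_{\H_1}+|t|\,\|g\|)$, with $C$
independent of $n$, and we can let $n\to\infty$. Together with \eqref{parts}, this gives
$$
\langle\phi_+,D_\Sigma\phi_+\rangle-\langle\phi_-,D_\Sigma\phi_-\rangle
=\int_\R\d t\,\big\{\langle\psi,i[V,D_\Sigma]\psi\rangle-m\big\}
=-\int_\R\d t\,\langle\psi,\V_{\Sigma,f}\psi\rangle,
$$
with absolutely convergent integrals. It remains to apply Theorem \ref{time_delay}.
\end{proof}

\begin{Remark}\label{comparison}
Theorem \ref{lavine} contains \cite[Thm. 4.5]{Tie07}. That theorem requires $\kappa>4$,
$\varphi\in\D_s$ with $s>2$, the evenness of $\ell_\Sigma$, a boundary $\partial\Sigma$ of class
$C^4$, and a real symbol $f$ of degree $1$ such that $f(0)=0$, $f>0$ on $(0,\infty)$ and
$F_\Sigma\in C^3(\R^d;\R^d)$. The last two conditions give $G_\Sigma\in C^4(\R^d\setminus\{0\})$,
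so all our hypotheses are met. The decay condition on $f(H)-f(H_0)$
\cite[Assumption 4.2]{Tie07} is not needed here. The operator $\V_{\Sigma,f}$ is the same in both
statements, since the two forms are continuous on $\H^2$ and agree on $\S$.
\end{Remark}

\begin{Remark}
As $F_\Sigma$ only has to be Lipschitz, one can take $f(u)=2u$ for every set $\Sigma$ allowed by
Assumption \ref{Sigma}. Then $F_\Sigma(p)=-p^2\nabla G_\Sigma(p)$, and
$$
\lim_{r\to\infty}\tau_r(\varphi)
=\int_\R\d t\,\big\langle\e^{-itH}W_-H_0^{-1/2}\varphi,
\big(V-{\textstyle\frac i2}[V,D_\Sigma]\big)\e^{-itH}W_-H_0^{-1/2}\varphi\big\rangle.
$$
For non-spherical $\Sigma$, this identity is obtained only formally in \cite[Rem. 4.7]{Tie07}. For
the unit ball one has $F_\Sigma(p)=p$, and it is Lavine's original formula.
\end{Remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{free}]
For $n=0$ the claims are (F3) and (F2). Let $n\ge1$, and suppose that they hold for $n-1$. We use
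that $Q_k$ is bounded from $\H^s_t$ to $\H^s_{t-1}$.

(a) The vectors $\xi_k:=P_k|P|^{-2}\xi$ belong to $\K_n$ and satisfy $\sum_kP_k\xi_k=\xi$. By
\eqref{galilei},
$$
t\,\e^{-itH_0}\xi=\sum_k\big(Q_k\e^{-itH_0}\xi_k-\e^{-itH_0}Q_k\xi_k\big).
$$
Multiply by $t^{n-1}$ and apply the induction hypothesis to $\xi_k$ and $Q_k\xi_k$, which are in
$\K_{n-1}$.

(b) Since $i[Q_k,\res_0(z)^n]=nP_k\res_0(z)^{n+1}$, one has on $\S$
$$
H_0\res_0(z)^{n+1}=\frac i{2n}\sum_kP_k\big[Q_k,\res_0(z)^n\big],\qquad
z\res_0(z)^{n+1}=H_0\res_0(z)^{n+1}-\res_0(z)^n.
$$
By the induction hypothesis, the first operator is uniformly bounded from $\H_{n+\delta}$ to
$\H_{-n-\delta}$, and then so is the second. As $|z|\ge\min I>0$, the same is true of
$\langle P\rangle^2\res_0(z)^{n+1}=(1+2H_0)\res_0(z)^{n+1}$, which is the claim.
\end{proof}

\end{document}
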